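\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\heading}[1]{\bigskip\begin{center}#1\end{center}\nopagebreak}
\newcommand{\result}[2]{\par\bigskip\noindent #1\ {\itshape #2}\par\bigskip}
\newcommand{\lead}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\sdom}{\vartriangleright}
\begin{document}

\begin{center}
\textbf{SYMMETRIC GROUP BLOCKS OF WEIGHT THREE: A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{1. INTRODUCTION}

The subject of this paper is the decomposition matrix of a block of weight
$3$ of the symmetric group $\mathfrak S_n$. Hecke algebras need no extra work,
so we fix a field $\mathbb F$ whose characteristic is not $2$ or $3$, and
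consider an Iwahori--Hecke algebra of $\mathfrak S_n$ over $\mathbb F$ of
finite quantum characteristic $e\ge2$. The group algebra in characteristic
$p\ge5$ is the case $e=p$. Write $d_{\lambda\mu}=[S(\lambda):D(\mu)]$, where
$\mu$ is always $e$-regular, and let $d^0_{\lambda\mu}$ be the corresponding
number at a complex primitive $e$th root of unity.

\result{1.1 THEOREM}{In every block of weight $3$ we have
$d_{\lambda\mu}=d^0_{\lambda\mu}\le1$.}

The history of this statement is as follows.

(a) Martin and Russell [\textbf{MR}] asserted the bound for symmetric groups,
but James and Mathas [\textbf{JM3}] found gaps in their argument.

(b) James and Mathas obtained the theorem for symmetric groups with $p=5$. They
used a computer, and took one entry from a separate machine calculation by
L\"ubeck and M\"uller.

(c) The general result is due to Fayers [\textbf{F}]; see also Fayers and Tan
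[\textbf{FT}]. The 36-page paper [\textbf{F}] treats characteristic zero first
and then the adjustment matrix, using an induction on $n$ which leaves several
families of cores to be examined in detail.

Our contribution is a short proof. We look at a counterexample which is as
\emph{large} as possible, up to Scopes equivalence. Such a block turns out to
have just one neighbour above it. This forces its core to have one of two simple
shapes, and each shape is eliminated by a comparison with the Rouquier block. All
$e$ and all the permitted fields are handled together, without machine calculation
and without working out any Schaper sum or Mullineux symbol. The only
decomposition numbers of weight $3$ which we assume are those of the Rouquier
block.

Several ingredients are borrowed. Pairs of blocks and their exceptional partitions
come from Scopes [\textbf{S1}, \textbf{S2}] and [\textbf{MR}]. The description of
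Scopes classes used below goes back to Richards [\textbf{R}] and, in terms of
alcoves, rests on Lascoux [\textbf{L}]; see [\textbf{LQ}] for a general version.
Constraining the exceptional rows by $v$-decomposition numbers, and inducing
partitions up to a Rouquier block, are techniques of [\textbf{F}, \textbf{FT}].
Induction downwards from the Rouquier block also appears in Tan's work on Martin's
conjecture [\textbf{T}]. The saving here comes from Proposition 4.1.

\heading{2. BASIC RESULTS}

We begin with notation and with the general theorems that will be quoted.

The \textbf{abacus} of $\lambda$ has beads at the integers $\lambda_r-r$
($r\ge1$) and spaces elsewhere. Its runners are the congruence classes modulo $e$.
In a given block, number the runners $1,\dots,e$ so that their last beads in the
abacus of the core lie at positions $q_1<\dots<q_e$. The \textbf{label} of
$\lambda$ is its $e$-quotient $(\lambda^{(1)},\dots,\lambda^{(e)})$ in this
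numbering, and we call the nodes of $\lambda^{(t)}$ the \textbf{boxes} of
$\lambda$ on runner $t$. We list only the non-empty components and omit the
subscript for $(1)$. Thus $\lab{a,b_{11}}$ has $(1)$ on runner $a$ and $(1,1)$ on
runner $b$. The weight $w$ is the number of boxes, and is also the number of hook
lengths of $\lambda$ divisible by $e$.

Fix a residue $i$ and list the addable and removable $i$-nodes of a partition from
top to bottom. Repeatedly cancel an addable node which is immediately followed in
the list by a removable one, together with that removable node. The surviving
removable nodes are \textbf{normal} and the surviving addable nodes are
\textbf{conormal}; their numbers are $\varepsilon$ and $\varphi$. The difference
$h=\varphi-\varepsilon$ depends only on the block, and
\begin{equation}
\text{removing $r$ nodes of residue $i$ changes the weight from $w$ to $w-r(r+h)$.}
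\label{wt}
\end{equation}

\lead{(A) Branching}[\textbf{K}, \textbf{B}, \textbf{CR}]. There are exact
functors $E^{(r)}$ and $F^{(r)}$ which, in the Grothendieck group, send
$S(\lambda)$ to the sum of the Specht modules obtained by removing, respectively
adding, $r$ nodes of residue $i$. We write $E=E^{(1)}$. The module $E^{(r)}D(\mu)$
is zero if $r>\varepsilon(\mu)$. If $r=\varepsilon(\mu)$, it is the simple module
obtained by removing all the normal $i$-nodes from $\mu$. The same holds for
$F^{(r)}$, with $\varphi$ and the addition of conormal nodes.

\lead{(B) Conjugation}[\textbf{K}, \textbf{B}]. The Mullineux involution
$\mu\mapsto\mu^*$ satisfies $d_{\lambda\mu}=d_{\lambda'\mu^*}$. It turns the
addition of the highest conormal $i$-node into the addition of the highest
conormal $(-i)$-node. Put $\mu^\circ=(\mu^*)'$. Then
$d_{\mu\mu}=d_{\mu^\circ\mu}=1$, and $d_{\lambda\mu}\ne0$ implies
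$\mu\dom\lambda\dom\mu^\circ$.

\lead{(C) Column removal}[\textbf{J}, \textbf{D}]. If $\lambda$ and $\mu$ have
equal first columns, deleting these columns does not alter $d_{\lambda\mu}$.

\lead{(D) Smaller weights}[\textbf{S2}, \textbf{R}]. If $w\le2$ then
$d_{\lambda\mu}\le1$.

\lead{(E) Schaper's Theorem}[\textbf{JM1}]. There are explicit integers
$J_{\lambda\pi}$ such that, for $\lambda\ne\mu$, the sum
$\sum_{\pi\sdom\lambda}J_{\lambda\pi}d_{\pi\mu}$ is non-negative and vanishes
exactly when $d_{\lambda\mu}$ does. If the characteristic exceeds $w$, these
integers are the same as over $\mathbb C$. We also have
$d_{\lambda\mu}\ge d^0_{\lambda\mu}$, by the existence of adjustment matrices
[\textbf{M}, Chapter 6].

\lead{(F) The canonical basis.} The Fock space has the partitions as a basis over
$\mathbb Q(v)$. Operators $E$ and $F^{(r)}$ act on it as in (A), but with
coefficients. Removing a node has coefficient $v^{-N}$, where $N$ is the number of
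addable $i$-nodes below it minus the number of removable $i$-nodes below it. The
coefficient of $\pi$ in $F^{(r)}\lambda$ is a product over the added nodes of
powers $v^N$, where now $N$ is the number of addable $i$-nodes of $\pi$ above the
node minus the number of removable $i$-nodes of $\lambda$ above it. The canonical
basis vectors $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$ have these properties.
\begin{enumerate}
\item[(F1)] $d_{\lambda\mu}(1)=d^0_{\lambda\mu}$ [\textbf{A}].
\item[(F2)] $d_{\mu\mu}(v)=1$ and $d_{\mu^\circ\mu}(v)=v^w$, and the other
$d_{\lambda\mu}(v)$ involve only $v,\dots,v^{w-1}$ [\textbf{LLT}, \S\S6--7]. Each
$d_{\lambda\mu}(v)$ has non-negative coefficients and is an even or an odd
polynomial, since it is a parabolic Kazhdan--Lusztig polynomial
[\textbf{VV}]; see [\textbf{T}, \S2].
\item[(F3)] $EG(\mu)=\sum_\pi m_\pi G(\pi)$, for Laurent polynomials $m_\pi$ which
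are invariant under $v\mapsto v^{-1}$. If $\varepsilon(\mu)=0$ and
$\varphi(\mu)=k$, and $\hat\mu$ is $\mu$ with its conormal $i$-nodes added, then
$G(\hat\mu)-F^{(k)}G(\mu)$ lies in the image of $F^{(k+1)}$ [\textbf{Ka}].
\end{enumerate}

\lead{(G) Rouquier blocks}[\textbf{LM}, \textbf{CT}], [\textbf{JLM}, Corollary
3.15]. Suppose that $q_{t+1}-q_t>(w-1)e$ for all $t$, and that the characteristic
is zero or exceeds $w$. Then, in terms of Littlewood--Richardson coefficients,
\[
d_{\lambda\mu}=\sum\ \prod_{t=1}^e
c^{\mu^{(t)}}_{\alpha_t\,\beta_t}\;c^{\lambda^{(t)}}_{\alpha_t\,\beta_{t+1}'},
\]
summed over partitions $\alpha_t,\beta_t$ with $\beta_1=\beta_{e+1}=\emptyset$. In
particular, if $d_{\lambda\mu}\ne0$ then, in passing from $\mu$ to $\lambda$,
\emph{each box stays on its runner $t$ or moves to runner $t-1$}.

\medskip
From now on $w=3$. Call a block \textbf{good} if its decomposition numbers are all
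at most $1$.

\result{2.1 PROPOSITION}{{\upshape(a)} If $\lambda$ is maximal in the dominance
order subject to $d_{\lambda\mu}\ne d^0_{\lambda\mu}$, then
$d_{\lambda\mu}>d^0_{\lambda\mu}\ge1$. Hence $d=d^0$ in a good block.

{\upshape(b)} Rouquier blocks are good.}

\pf (a) The two Schaper sums for $\lambda$ are equal, so $d_{\lambda\mu}$ and
$d^0_{\lambda\mu}$ are both zero or both non-zero. Now use
$d_{\lambda\mu}\ge d^0_{\lambda\mu}$.

(b) In (G), the sizes of the $\alpha_t$ and $\beta_t$ are determined by $\lambda$
and $\mu$, and they add up to $3$. Each of these partitions occurs in two factors,
and no two of them share both factors. So one of size at least $2$ is paired with
$\emptyset$ in some factor, which determines it. There is therefore at most one
non-zero term, and Littlewood--Richardson coefficients of degree at most $3$ are
at most~$1$.\done

It remains to prove that every block is good.

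\heading{3. METHODS FOR COMPARING DECOMPOSITION NUMBERS}

We first derive three rules of a familiar kind; compare [\textbf{JM3}, \S3].

\lead{Rule 1.} \textit{If $\mu$ has both a normal and a conormal $i$-node, then
$d_{\lambda\mu}\le1$ for all $\lambda$.}

\medskip
\pf Let $r=\varepsilon(\mu)\ge1$, so that $r+h=\varphi(\mu)\ge1$. By (\ref{wt}),
the simple module $E^{(r)}D(\mu)$ has weight at most $2$. As $(r+1)(r+1+h)>3$, no
$\lambda$ in the block has $r+1$ removable $i$-nodes. So $E^{(r)}S(\lambda)$ is
zero or a single Specht module, and (D) applies.\done

Let $g(\lambda)$ be the first position at which the abacus of $\lambda$ differs
from that of its core. It is a space for $\lambda$. Explicitly, it is the least of
the numbers $q_t-(\ell-1)e$, where $\lambda^{(t)}$ has $\ell\ge1$ rows.

\lead{Rule 2.} \textit{If $\pi\dom\lambda$ in one block, then
$g(\pi)\ge g(\lambda)$. If $d_{\lambda\mu}\ge2$, then $g(\mu)>g(\lambda)$.}

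\medskip
\pf The spaces of an abacus correspond, in order, to the columns of the diagram.
If $g(\pi)<g(\lambda)$, the first column in which the partitions differ is longer
in $\pi$, so $\pi$ does not dominate $\lambda$. If $g(\mu)=g(\lambda)$, then
$\lambda$ and $\mu$ have the same columns up to and including the one for this
space, and that column contains a hook length divisible by $e$. Deleting these
columns lowers the weight, so $d_{\lambda\mu}\le1$ by (C) and (D).\done

To move between blocks, consider the cone $x_1<\dots<x_e$ in $\mathbb R^e$. The
\textbf{walls}
\[
H(a,b,k):\quad x_b-x_a=k\qquad(a<b,\ k=1,2,\dots)
\]
cut it into alcoves. An alcove records the order in which the points $x_t+m$
($m\in\mathbb Z$) lie on the real line. Spacing these points equally shows that
each alcove contains the point $(q_1,\dots,q_e)/e$ for exactly one core. We
identify it with the block of weight $3$ having this core. Its facets come from
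neighbouring points, so it has a facet on $x_b-x_a=k$, where $k\ge0$, exactly when
$q_b-q_a=ke\pm1$.

For the rest of this section, let $B$ and $B^+$ be adjacent across $H(a,b,k)$,
with $q_b-q_a=ke-1$ in $B$. In $B$, moving a bead forward one place from runner
$b$ puts it on runner $a$. This adds a node of a fixed residue $i$, for which
$h=k$. Interchanging these two runners gives a bijection $\lambda\mapsto\lambda^+$
from $B$ to $B^+$ which \emph{preserves labels}. Adding the highest $k$ conormal
$i$-nodes gives a bijection $\mu\mapsto\hat\mu$ between the $e$-regular partitions
in $B$ and in $B^+$.

A partition in $B$, or its label, is \textbf{exceptional} for the wall if it has a
removable $i$-node. By (\ref{wt}) this requires $k\le2$, the node is unique, and
removing it leaves a partition $\sigma$ of weight $2-k$ with $k+2$ addable
$i$-nodes and no removable ones. Number these nodes $0,\dots,k+1$ from the top,
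and let $\lambda_j$ be $\sigma$ with node $j$ added. We call
$\lambda_0\sdom\dots\sdom\lambda_{k+1}$ the \textbf{family} of $\sigma$. The
partition $\lambda_j^+$ is $\sigma$ with every node except node $j$ added.

The core of $\sigma$ has last beads $z_a=q_a-e$, $z_b=q_b+e$, and $z_u=q_u$ for
$u\ne a,b$. If $k=2$, then $\sigma$ is this core. If $k=1$, there are $e$
partitions $\sigma_u$, obtained by moving the bead at $z_u$ to $z_u+e$. The
families have the following labels.
\[
\begin{array}{l|llll}
&\lambda_0&\lambda_1&\lambda_2&\lambda_3\\\hline
k=1,\ u\ne a,b&\lab{a_2,u}&\lab{a,b,u}&\lab{b_{11},u}\\
k=1,\ u=b&\lab{a_3}&\lab{a,b_2}&\lab{b_{21}}\\
k=1,\ u=a&\lab{a_{21}}&\lab{a_{11},b}&\lab{b_{111}}\\
k=2&\lab{a_3}&\lab{a_2,b}&\lab{a,b_{11}}&\lab{b_{111}}
\end{array}
\]

\lead{Notes}

(a) An exceptional label has at least $k+1$ boxes on runners $a$ and $b$ together.

(b) We have $\sigma_u\sdom\sigma_{u'}$ exactly when $z_u>z_{u'}$. The partitions
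$\lambda_0$ of the various families are ordered in the same way, because each
arises from $\lab{a_2}$ by moving one bead forward $e$ places, from position $z_u$
(from $z_b+1$ if $u=b$).

(c) Conjugation replaces runner $t$ by runner $e+1-t$ and conjugates the
components of a label. It takes $B,B^+$ to another such pair with the same $k$.
By (B), it exchanges the roles of $\lambda_j$ and $\lambda_{k+1-j}$, and those of
$\mu$ and $\mu^\circ$. We call this symmetry \textbf{duality}.

\lead{Rule 3.} \textit{If $\lambda$ is not exceptional, then
$d_{\lambda\mu}=d_{\lambda^+\hat\mu}$. The labels of $\mu$ and $\hat\mu$ agree
away from runners $a$ and $b$, and agree entirely if $\mu$ is not exceptional.
The corresponding statement holds for the labels of $\mu^\circ$ and
$(\hat\mu)^\circ$.}

\medskip
\pf Every simple module in $B$ has $\varepsilon\le1$, and $E$ sends those with
$\varepsilon=1$ to distinct simple modules. So an element $M$ of the Grothendieck
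group of $B$ with $EM=0$ involves only simple modules with $\varepsilon=0$. By (A),
\begin{equation}
[M:D(\mu)]=[F^{(k)}M:D(\hat\mu)]\qquad\text{whenever }EM=0.\label{ker}
\end{equation}
Taking $M=S(\lambda)$ gives the first assertion. Adding $i$-nodes affects only
runners $a$ and $b$, and $\hat\mu=\mu^+$ if $\mu$ has no removable $i$-node. This
gives the second assertion, and the third is its dual.\done

For the exceptional rows, fix $\mu$ and a family, and put
\[
y_j=d_{\lambda_j\mu},\qquad y_j^+=d_{\lambda_j^+\hat\mu},\qquad
Y_j=d_{\lambda_j\mu}(v),\qquad Y_j^+=d_{\lambda_j^+\hat\mu}(v).
\]

\result{3.1 PROPOSITION}{If $\varepsilon(\mu)=0$, then

{\upshape(a)} $y_j+y_j^+$ is independent of $j$;

{\upshape(b)} $y_j\le\sum_{m\ne j}y_m^+$;

{\upshape(c)} $vY_j+Y_j^+=Y_{j+1}+vY_{j+1}^+$ for $0\le j\le k$.}

\pf We have $ES(\lambda_j)=S(\sigma)$ and
$F^{(k)}S(\lambda_j)=\sum_{m\ne j}S(\lambda_m^+)$. So (a) is (\ref{ker}) for
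$M=S(\lambda_j)-S(\lambda_{j+1})$, and (b) follows from the exactness of
$F^{(k)}$. By (F3), for some $f$ independent of $j$,
\[
Y_j^+=v^{-j}f+\sum_{m<j}v^{m-j+1}Y_m+\sum_{m>j}v^{m-j-1}Y_m .
\]
Hence $Y_j^+-vY_{j+1}^+=Y_{j+1}-vY_j$.\done

The next result says that a large entry must show itself both at the top of a
family and at the bottom of one.

\result{3.2 PROPOSITION}{Suppose that $B^+$ is good and that column $\mu$ of $B$
has an entry greater than $1$. Then all such entries lie in exceptional rows, and
there exist $\sigma\dom\tau$ such that $y_0\ge2$ in the family of $\sigma$ and
$y_{k+1}\ge2$ in the family of $\tau$. In both families, $y_j^+=1$ for
$1\le j\le k$.}

\pf The first assertion follows from Rule 3. Since $\varphi(\mu)\ge k$, Rule 1
gives $\varepsilon(\mu)=0$. In particular, $\mu$ is not the member $\lambda_0$ of
any family. By Proposition 2.1(a), $Y_j^+(1)=y_j^+\le1$.

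If $Y_j(1)=c\ge2$, then $Y_j$ is $cv$ or $cv^2$, by (F2). We claim that
\begin{equation}
\text{for $c\ge2$,}\qquad Y_j=cv\ \Rightarrow\ j=0,\qquad
Y_j=cv^2\ \Rightarrow\ j=k+1.\label{ends}
\end{equation}
Suppose that $Y_j=cv$ with $j>0$. By Proposition 3.1(c), the coefficient of $v$ in
$vY_{j-1}+Y_{j-1}^+$ is at least $2$. So $Y^+_{j-1}=v$ and $\lambda_{j-1}=\mu$.
Then $j\ge2$ and $Y_{j-2}=0$, and Proposition 3.1(c) gives $Y_{j-2}^+=1+v^2$,
which is impossible. The other implication is dual.

We now find $\sigma$ and $\tau$. Assume first that $d\ne d^0$ in column $\mu$.
Apply Rule 3 and Proposition 3.1(a) over both $\mathbb F$ and $\mathbb C$. They
show that $d_{\lambda\mu}-d^0_{\lambda\mu}$ vanishes for non-exceptional $\lambda$
and is constant on each family. Let $\sigma$ and $\tau$ be the most and the least
dominant partitions for whose families it is non-zero. By Note (b) and
Proposition 2.1(a), $y_0>Y_0(1)\ge1$ in the family of $\sigma$. Dually,
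$y_{k+1}>Y_{k+1}(1)\ge1$ in the family of $\tau$.

Assume instead that $d=d^0$ in column $\mu$. By (\ref{ends}) and duality, we may
suppose that $Y_0=cv$ with $c\ge2$ in the family of some $\sigma$. The coefficient
of a partition in $EG(\mu)=\sum m_\pi G(\pi)$ is
\[
v^{-k-1}Y_0+v^{-k}Y_1+\dots+Y_{k+1},
\]
evaluated on its family. No power below $v^{-k}$ occurs here. As
$G(\pi)\equiv\pi$ modulo $v$, the same is true of every $m_\pi$. Moreover, $\sigma$
is $e$-regular and $v^{-k}$ has coefficient at least $2$ in $m_\sigma$. By (F3), no
$m_\pi$ involves a power above $v^k$, and $v^k$ has coefficient at least $2$ in
$m_\sigma$. The unique term of highest degree in $G(\pi)$ is $v^{2-k}\pi^\circ$.
So, putting $\tau=\sigma^\circ$, the coefficient of $v^2\tau$ in $EG(\mu)$ is at
least $2$. This coefficient is that of $v^3$ in $Y_k$ plus that of $v^2$ in
$Y_{k+1}$, for the family of $\tau$. If the first were non-zero, we would have
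$\lambda_k=\mu^\circ$ and $Y_{k+1}=0$, and the total would be $1$. Hence
$y_{k+1}=Y_{k+1}(1)\ge2$.

For $k=1$, the last assertion follows from Proposition 3.1(b). For $k=2$ there is
only one family, and in both cases above we found that $Y_0$ and $Y_3$ are
non-zero. If $y_j^+=0$ for $j=1$ or $2$, then (\ref{ends}) shows that the constant
$Y_j(1)+y_j^+$ is at most $1$. This forces $y_0^+=y_3^+=0$, and then $y_0\le1$ by
Proposition 3.1(b), a contradiction.\done

\heading{4. BLOCKS OF WEIGHT 3}

The walls with $k\le2$ cut the cone into finitely many convex \textbf{regions}.
The other walls have no exceptional labels. So, by Rule 3, all blocks in a region
have the same decomposition matrix when rows and columns are indexed by labels. A
\textbf{ceiling} of a region is a wall $H(a,b,k)$ which contains one of its facets
and for which $x_b-x_a<k$ on the region.

We call $x_{t+1}-x_t$ \textbf{gap} $t$. The Rouquier blocks form the region where
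every gap exceeds $2$. To \textbf{widen} gap $t$ is to increase
$x_{t+1},\dots,x_e$ at the same rate until this gap exceeds $2$. Starting from a
generic point, we then cross walls one at a time, always from a block $B$ to the
block $B^+$. We follow a column along such a path by the maps $\mu\mapsto\hat\mu$,
and keep calling it $\mu$.

Suppose that Theorem 1.1 is false. Among the regions which are not good, choose
$R$ to satisfy as many of the inequalities $x_b-x_a>k$ ($k\le2$) as possible. Fix
a column $\mu$ of $R$ with an entry greater than $1$. Proposition 3.2 applies to
this column at every ceiling of $R$.

\result{4.1 PROPOSITION}{The region $R$ has exactly one ceiling.}

\pf If it had none, we could widen every gap without leaving $R$, contrary to
Proposition 2.1(b). Let $H(a,b,k)$ and $H(s,t,m)$ be ceilings. Proposition 3.2 for
the first gives an entry greater than $1$ in a row $\lambda_0$, which has at least
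two of its three boxes on runner $a$. This row is exceptional for the second
ceiling, so $a\in\{s,t\}$ by Note (a). Using $\lambda_{k+1}$ in the same way gives
$b\in\{s,t\}$. So $(s,t)=(a,b)$, and hence $m=k$.\done

Let $H(a,b,k)$ be the ceiling, and let $B\subseteq R$ and $B^+$ be adjacent across
it. A point of the cone lies in $R$ provided that it satisfies $x_b-x_a<k$ and all
those inequalities $x_t-x_s>m$ ($m=1,2$) which hold on $R$. Call gap $t$
\textbf{outer} if $t<a$ or $t\ge b$. There are two possible shapes for $R$.

\lead{CASE 1 ($k=1$)}

\noindent Every inequality $x_t-x_s>m$ holding on $R$ spans an outer gap. So $R$
is given by the conditions that the outer gaps exceed $2$ and $x_b-x_a<1$. In this
case put $c=b$.

\lead{CASE 2 ($k=2$)}

\noindent Here $1<x_b-x_a<2$ on $R$. Define $c$ by $x_c<x_a+1<x_{c+1}$, so that
$a\le c<b$. Suppose that $x_t-x_s>m$ holds on $R$, with $a\le s<t\le b$. Then
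$m=1$, and $x_s<x_b-1<x_a+1<x_t$, so $s\le c<t$. Thus $R$ is given by the
conditions that the outer gaps exceed $2$, gap $c$ exceeds $1$, and $x_b-x_a<2$.

\result{4.2 PROPOSITION}{Suppose that $d_{\lambda\mu}\ge2$ in $R$, where $\lambda$
is $\lab{a_3}$, or is $\lab{a_2,u}$ with $u>a$. Then $g(\mu)>q_a$, and $\mu$ has no
box on runners $1,\dots,c$.}

\pf Rule 2 gives $g(\mu)>g(\lambda)=q_a$, so $\mu$ has no box on runners
$1,\dots,a$. Suppose that $a\le t<c$, and that $\mu$ has a box on runner $t+1$ but
none on runner $t$. By the descriptions above, $R$ has a facet on $x_t=x_{t+1}$,
so it contains a block with $q_{t+1}=q_t+1$. In that block, the last bead of $\mu$
on runner $t+1$ follows a space and comes after every bead on runner $t$. It
therefore gives a normal node. For this residue $h=0$, so there is also a conormal
node. This contradicts Rule 1.\done

\lead{Proof of Theorem 1.1 in Case 1}

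\noindent Let $\sigma=\sigma_u$ and $\tau=\sigma_{u'}$ be given by Proposition 3.2.
Since the outer gaps exceed $2$, we have $z_1<\dots<z_e$, and so $u\ge u'$. Cross
from $B$ to $B^+$, and then widen gaps $a,\dots,b-1$ to reach a Rouquier block.
Every wall $H(s,t,m)$ with $m\le2$ on this path has $a\le s<t\le b$.

Suppose that $u\ge b$. By Proposition 4.2, all boxes of $\mu$ lie on runners beyond
$b$, so $\mu$ keeps its label along the path. The member $\lambda_1$ of the family
of $\sigma$ has label $\lab{a,b,u}$ or $\lab{a,b_2}$, and its entry in $B^+$ is
$y_1^+=1$. The table shows that this label is not exceptional for any later wall
on the path. So its entry in the Rouquier block is also $1$. But it has a box on
runner $a$, while $\mu$ has none on runners $a$ and $a+1$. This contradicts (G).

Thus $u<b$, and dually $u'>a$, so $a<u'\le u<b$. By Proposition 4.2 and its dual,
all boxes of $\mu$ lie on runners beyond $b$, and all boxes of $\mu^\circ$ lie on
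runners before $a$. Both labels are unchanged along the path. Since
$d_{\mu^\circ\mu}=1$, this again contradicts (G).\done

\lead{Proof of Theorem 1.1 in Case 2}

\noindent By Propositions 3.2 and 4.2, $\mu$ has no box on runners $1,\dots,c$, and
$g(\mu)>q_a$ in $B$. For $t\le b$ we have $g(\lab{t_{111}})=q_t-2e<q_a$, so
$\mu\ne\lab{t_{111}}$. Hence $\mu$ is not exceptional for any $H(s,t,2)$ with
$s\le c<t\le b$, and in particular it keeps its label in $B^+$. Dually, $\mu^\circ$
has no box on runners $c+1,\dots,e$, and it too keeps its label in $B^+$.

We show that $a=c$. The label $\lambda=\lab{a,b_{11}}$ has entry $y_2^+=1$ in
$B^+$. Starting from $B^+$, widen gaps $a,\dots,c$. A wall $H(s,t,m)$ with $m\le2$
on this path either has $t\le c$, or has $m=2$, $s\le c<t\le b$ and
$(s,t)\ne(a,b)$. By Note (a) and the previous paragraph, neither $\lambda$ nor
$\mu$ is exceptional for such a wall. So in the block we reach, $\mu$ has its
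original label and $d_{\lambda\mu}=1$. In this block, Rule 2 gives
\[
g(\mu^\circ)\le g(\lambda)\le q_a<q_{a+1}-2e,
\]
so $\mu^\circ$ has a box on one of runners $1,\dots,a$. Now widen gaps
$c+1,\dots,b-1$. The walls with $m\le2$ that we cross have $s>c$, so by Rule 3 the
labels of $\mu$ and $\mu^\circ$ do not change on runners $1,\dots,c$. We arrive at
a Rouquier block, and (G) shows that $\mu$ has a box on one of runners
$1,\dots,a+1$. Therefore $a=c$.

Dually $b=c+1$. So $b=a+1$, and $B^+$ is itself a Rouquier block. There $\mu$ has
no box before runner $b$ and $\mu^\circ$ has none after runner $a$. By (G), all
three boxes of $\mu$ lie on runner $b$. Since the entry of $\lab{a,b_{11}}$ is
non-zero, (G) also shows that $\mu^{(b)}$ contains $(1,1)$. We have excluded
$\lab{b_{111}}$, so $\mu=\lab{b_{21}}$.

Finally, $R$ is now the region where gap $a$ lies between $1$ and $2$ and the other
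gaps exceed $2$. It therefore contains a block just above the wall $H(a,b,1)$. By
the table, $\lab{b_{21}}$ in that block is a partition of the form $\lambda_2^+$
for this wall. It has two removable $i$-nodes above its only addable $i$-node, so
it has both normal and conormal $i$-nodes. This contradicts Rule 1, and Theorem 1.1
is proved.\done

\heading{5. THE SYMMETRIC GROUPS AND THE CASE $p=5$}

Theorem 1.1 and (E) give the following description of the matrices.

\result{5.1 COROLLARY}{Let $p\ge5$. The decomposition matrix of any $p$-block of
$\mathfrak S_n$ of weight $3$ is determined by $d_{\mu\mu}=1$ and the recursion
\[
d_{\lambda\mu}=\min\Big(1,\ \sum_{\pi\sdom\lambda}J_{\lambda\pi}d_{\pi\mu}\Big)
\qquad(\lambda\ne\mu).
\]
It equals the matrix produced by the algorithm of {\upshape[\textbf{LLT}]} at
$v=1$.}

For $p=5$ this is the result of [\textbf{JM3}, \S5]. Inserting empty runners does
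not change $d^0_{\lambda\mu}$ [\textbf{JM2}], so we also recover the weight $3$
case of [\textbf{JM3}, Conjecture 3.1]. We finish by evaluating directly the entry
for which James and Mathas relied on L\"ubeck and M\"uller.

\lead{Example} Let $e=p\ge5$, and take
\[
\lambda=(2p-2,2p-2,p-1,1),\qquad\mu=(3p-3,2p-1).
\]
The core has $(q_1,\dots,q_p)=(-p-2,\dots,-5,\,p-4,\,p-3)$. With $a=p-1$ and $b=p$,
the labels are $\lambda=\lab{a_{11},b}$ and $\mu=\lab{a_2,b}$. Gap $p-2$ already
exceeds $1$, so by Note (a) we can widen gaps $1,\dots,p-2$ without changing these
labels or $d_{\lambda\mu}$. Only $H(a,b,1)$ and $H(a,b,2)$ then separate us from a
Rouquier block.

At the first of these walls $\mu$ is not exceptional. At the second it is
$\lambda_1$, which has no normal $i$-node, and $\hat\mu=\lambda_0^+=\lab{a_3}$. For
the second wall, (G) gives $y^+=(1,0,0,0)$, so $y=(0,1,1,1)$ by Proposition
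3.1(a),(b). At the first wall, $\lambda$ lies in the family
$\lab{a_{21}},\lab{a_{11},b},\lab{b_{111}}$. Rule 3, (G) and the value $y_3=1$ just
found give $y^+=(0,0,1)$ for this family, so $y=(1,1,0)$. Hence $d_{\lambda\mu}=1$
for every $p\ge5$. In particular, $[S(8^2,4,1):D(12,9)]=1$ when $p=5$.

\heading{REFERENCES}

\begin{list}{}{\setlength{\leftmargin}{1.6cm}\setlength{\labelwidth}{1.4cm}%
\setlength{\itemsep}{1pt}}
\item[{[A]}] \textsc{S. Ariki}, On the decomposition numbers of the Hecke algebra
of $G(m,1,n)$, \textit{J. Math. Kyoto Univ.}, \textbf{36} (1996), 789--808.

\item[{[B]}] \textsc{J. Brundan}, Modular branching rules and the Mullineux map for
Hecke algebras of type $A$, \textit{Proc. London Math. Soc.}, \textbf{77} (1998),
551--581.

\item[{[CR]}] \textsc{J. Chuang and R. Rouquier}, Derived equivalences for symmetric
groups and $\mathfrak{sl}_2$-categorification, \textit{Ann. of Math.}, \textbf{167}
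(2008), 245--298.

\item[{[CT]}] \textsc{J. Chuang and K.M. Tan}, Filtrations in Rouquier blocks of
symmetric groups and Schur algebras, \textit{Proc. London Math. Soc.}, \textbf{86}
(2003), 685--706.

\item[{[D]}] \textsc{S. Donkin}, \textit{The $q$-Schur algebra}, London Math. Soc.
Lecture Note Series \textbf{253} (Cambridge University Press, 1998).

\item[{[F]}] \textsc{M. Fayers}, Decomposition numbers for weight three blocks of
symmetric groups and Iwahori--Hecke algebras, \textit{Trans. Amer. Math. Soc.},
\textbf{360} (2008), 1341--1376.

\item[{[FT]}] \textsc{M. Fayers and K.M. Tan}, Adjustment matrices for weight three
blocks of Iwahori--Hecke algebras, \textit{J. Algebra}, \textbf{306} (2006), 76--103.

\item[{[J]}] \textsc{G.D. James}, On the decomposition matrices of the symmetric
groups III, \textit{J. Algebra}, \textbf{71} (1981), 115--122.

\item[{[JLM]}] \textsc{G.D. James, S. Lyle and A. Mathas}, Rouquier blocks,
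\textit{Math. Z.}, \textbf{252} (2006), 511--531.

\item[{[JM1]}] \textsc{G.D. James and A. Mathas}, A $q$-analogue of the
Jantzen--Schaper theorem, \textit{Proc. London Math. Soc.}, \textbf{74} (1997),
241--274.

\item[{[JM2]}] \textsc{G.D. James and A. Mathas}, Equating decomposition numbers for
different primes, \textit{J. Algebra}, \textbf{258} (2002), 599--614.

\item[{[JM3]}] \textsc{G.D. James and A. Mathas}, Symmetric group blocks of small
defect, arXiv:math/0311408.

\item[{[K]}] \textsc{A. Kleshchev}, \textit{Linear and projective representations of
symmetric groups} (Cambridge University Press, 2005).

\item[{[Ka]}] \textsc{M. Kashiwara}, Global crystal bases of quantum groups,
\textit{Duke Math. J.}, \textbf{69} (1993), 455--485.

\item[{[L]}] \textsc{A. Lascoux}, Ordering the affine symmetric group, \textit{in}
``Algebraic combinatorics and applications'', 219--231, Springer, 2001.

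\item[{[LLT]}] \textsc{A. Lascoux, B. Leclerc and J.-Y. Thibon}, Hecke algebras at
roots of unity and crystal bases of quantum affine algebras, \textit{Comm. Math.
Phys.}, \textbf{181} (1996), 205--263.

\item[{[LM]}] \textsc{B. Leclerc and H. Miyachi}, Some closed formulas for canonical
bases of Fock spaces, \textit{Represent. Theory}, \textbf{6} (2002), 290--312.

\item[{[LQ]}] \textsc{H. Lin and T. Qin}, Scopes arrangements and product formulas,
arXiv:2611.06419.

\item[{[M]}] \textsc{A. Mathas}, \textit{Iwahori--Hecke algebras and Schur algebras
of the symmetric group}, University Lecture Series \textbf{15} (Amer. Math. Soc.,
1999).

\item[{[MR]}] \textsc{S. Martin and L. Russell}, Defect 3 blocks of symmetric group
algebras, \textit{J. Algebra}, \textbf{213} (1999), 304--339.

\item[{[R]}] \textsc{M. Richards}, Some decomposition numbers for Hecke algebras of
general linear groups, \textit{Math. Proc. Camb. Phil. Soc.}, \textbf{119} (1996),
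383--402.

\item[{[S1]}] \textsc{J.C. Scopes}, Cartan matrices and Morita equivalence for blocks
of the symmetric groups, \textit{J. Algebra}, \textbf{142} (1991), 441--455.

\item[{[S2]}] \textsc{J.C. Scopes}, Symmetric group blocks of defect two,
\textit{Quart. J. Math. Oxford}, \textbf{46} (1995), 201--234.

\item[{[T]}] \textsc{K.M. Tan}, Parities of $v$-decomposition numbers and an
application to symmetric group algebras, arXiv:math/0606460.

\item[{[VV]}] \textsc{M. Varagnolo and E. Vasserot}, On the decomposition matrices of
the quantized Schur algebra, \textit{Duke Math. J.}, \textbf{100} (1999), 267--297.
\end{list}

\end{document}
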